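\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}

\title[Optimal exponents in the matrix Waring problem]{Optimal Exponents in the Waring Problem for Matrices over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when every matrix in $M_n(\F_q)$ is a sum of two $k$th powers. We determine exactly when this holds for all $n$, and we show that the exponent $4$ in the bound $q\ge (k-1)^4+6k$ of Kishore, Vasiu, and Zhan is optimal. Over every finite field it holds once $n\ge 48\omega(k)+10$, where $\omega(k)$ is the number of primes dividing $k$. We also find the optimal exponent in Larsen's conjecture, up to perturbations of scalars of bounded rank: if $c>4\pi^2/3$ and $q^{n^2}\ge k^c$, then all other matrices are sums of two $k$th powers, and this is false for $c<4\pi^2/3$. For large $n$, the exponent $14$ suffices for all nonscalar matrices and $13$ does not, while scalar matrices require an exponent of at least $9\pi^2/2$.
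\end{abstract}

\maketitle

\section{Introduction}

Let $k$ and $n$ be positive integers and let $q$ be a power of a prime $p$. As in \cite{KVZ24}, we write
\[
M_{n,q}:=M_n(\F_q),\qquad \bbp_{k,q}:=\{x^k\mid x\in\F_q\},
\]
\[
P=P_{k,n,q}:=\{B^k+C^k\mid B,C\in M_{n,q}\}.
\]
Let $P^{ss}\subset P$ be the subset obtained by requiring $B$ and $C$ to be diagonalizable over $\F_q$. The Waring problem for matrices over finite fields asks for which triples $(k,n,q)$ we have $P=M_{n,q}$.

For $n=1$, Weil's estimates show that $q>(k-1)^4$ suffices \cite{Sma77}. After the work of Kishore \cite{Kis22} and of Kishore and Singh \cite{KS25}, it was proved by Kishore, Vasiu, and Zhan \cite{KVZ24} that $P=M_{n,q}$ for all $n$ if $q\ge (k-1)^4+6k$. Their paper also records Larsen's conjecture that $P=M_{n,q}$ whenever $q^{n^2}=|M_{n,q}|$ exceeds a constant depending only on $k$.

Breaz \cite{Bre25} proved that $q^n>(k-1)^4$ suffices if $q\ne2$. Kishore and Mallick \cite{KM26} included the field $\F_2$ and proved Larsen's conjecture, with the constant $D^{\lceil\log_2D\rceil}$, where $D=(4k)^8$. Luo, Yang, and Cao \cite{LYC26} showed that, for $k\ge5$ and $q^n>(k-1)^2(k-2)^2+3k-1$, every nonzero matrix is a sum of two invertible $k$th powers. For fixed $q$, each of these three results requires $n$ to be at least a constant multiple of $\log k$.

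Our first theorem replaces the inequality of \cite{KVZ24} by a necessary and sufficient condition.

\begin{theorem}\label{exact}
For each pair $(k,q)$ the following statements are equivalent:

(a) We have $P_{k,n,q}=M_{n,q}$ for all $n\ge1$.

(b) We have $P_{k,n,q}=M_{n,q}$ for $n\in\{1,2\}$.

(c) We have $\bbp_{k,q}+\bbp_{k,q}=\F_q$, and $6\nmid k$ if $q\le3$.

\noindent If they hold and $q\ge4$, then $P^{ss}=M_{n,q}$ for all $n\ge 1$.
\end{theorem}

The second theorem is a form of Larsen's conjecture in which the size of $k$ plays no role. Let $\omega(k)$ be the number of distinct primes that divide $k$. For the word $x^ky^k$ on finite simple groups, results depending on the number of prime factors of $k$ were obtained in \cite{GLOST18}.

\begin{theorem}\label{omega}
If $n\ge48\omega(k)+10$, then $P=M_{n,q}$ for every $q$.
\end{theorem}

For example, if $k$ is any prime power, then every matrix of size at least $58$ over any finite field is a sum of two $k$th powers.

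Next we ask which exponents $c$ make the condition $q^{n^2}\ge k^c$ sufficient. The answer depends on the distance from the matrix to the scalars, which we measure in the manner customary for classical groups (cf.\ \cite{LTT22}).

\begin{defn}
The \emph{support} of $A\in M_{n,q}$ is
\[
\supp(A):=\min\{\rank(A-aI_n)\mid a\in\F_q\}.
\]
\end{defn}

\begin{theorem}\label{sharp}
Let $c>0$. Then the following properties hold:

(a) If $c>4\pi^2/3$, there exists $\rho=\rho(c)$ such that, for all $(k,n,q)$ with $q^{n^2}\ge k^c$, the set $P$ contains every matrix of support at least $\rho$.

(b) If $c<4\pi^2/3$, there exist $\delta>0$ and $n_0$ with the following property. For all $q\ge4$ and $n\ge n_0$ there is a $k$ with $q^{n^2}\ge k^c$ such that $P$ contains no matrix $aI_n+R$ with $a\in\F_q\setminus\{0,1,2\}$ and $\rank(R)\le\delta n$.
\end{theorem}

Thus above $4\pi^2/3=13.159\ldots$ the exceptions have bounded support, and below it their support can be proportional to $n$. One cannot always take $\rho=1$ in part (a), but a slightly larger exponent covers all nonscalar matrices. Let $\alpha:=\zeta(2)\zeta(3)/\zeta(6)$.

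\begin{theorem}\label{nonscalar}
Let $c_0$ be the infimum of all $c>0$ for which there exists $n_0$ such that $P$ contains every nonscalar matrix whenever $n\ge n_0$ and $q^{n^2}\ge k^c$. Then
\[
\frac{4\pi^2}{3}<c_0\le\frac{64\alpha}{9}=13.821\ldots.
\]
In particular, $14$ is the least integer with this property.
\end{theorem}

Here $n_0$ is independent of $k$ and $q$. If $q\le3$, then all scalar matrices lie in $P$, so $q^{n^2}\ge k^{14}$ and $n\ge n_0$ imply $P=M_{n,q}$. Over other fields the scalar matrices can be much harder to represent.

\begin{theorem}\label{scalar}
Let $r$ be an odd prime power and let $a\in\F_{r^2}^{\times}$ satisfy $a^r=-a$.

(a) If $k=2(r+1)$ and $(n,q)$ is $(1,r^4)$ or $(2,r^2)$, then $aI_n\notin P$.

(b) Let $q=r^2$ and $0<c<9\pi^2/2=44.41\ldots$. For every odd $n\ge n_0(c)$ there is a $k$ with $q^{n^2}\ge k^c$ such that $aI_n\notin P$.
\end{theorem}

In part (a) we have $q^n=(k/2-1)^4$. Hence the exponent $4$ in the theorems of \cite{KVZ24} and \cite{Bre25} cannot be lowered. Part (b) shows that the constant in Larsen's conjecture exceeds $k^{44}$ for infinitely many $k$. We do not determine the optimal exponent for scalar matrices, and we do not compute $\rho$ or $n_0$.

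As in \cite{Bre25} and \cite{KM26}, we decompose a nonscalar matrix by prescribing the characteristic polynomials of the two summands. Those papers use irreducible factors of degrees $n$ and $n-1$. We use two factors of degrees $m$ and $N-m$, with $N$ close to $n$, and we choose $m$ by averaging over the way in which $k$ is distributed among the cyclotomic values $\Phi_j(q)$. The traces are then controlled by Gauss sums or by a theorem of Bourgain and Chang. The splitting of a scalar matrix among several extension fields comes from \cite[Corollary 2.11]{KVZ24}.

Section \ref{S2} constructs the polynomials and Section \ref{S3} contains the linear algebra. Section \ref{S4} develops the obstructions. The main theorems are proved in Section \ref{S5}, and Section \ref{S6} lists open problems.

\smallskip
\noindent{\bf Additional notation.} Let $d_m:=\gcd(k,q^m-1)$, which is the index of $\bbp_{k,q^m}\setminus\{0\}$ in $\F_{q^m}^\times$. The letter $\ell$ denotes a prime, and $u_\ell$ is the largest power of $\ell$ that divides the integer $u$. Degrees and traces of algebraic elements are taken over $\F_q$. The trace of a monic polynomial is the sum of its roots, $\chi_A$ is the characteristic polynomial of $A$, and $e_1,e_2,\ldots$ is the standard basis. We write $\varphi$ for Euler's function and use the classical formulas
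\begin{equation}\label{phisum}
\sum_{j\le x}\varphi(j)\sim\frac{3x^2}{\pi^2},\qquad \sum_{j\le x}\varphi(2j)\sim\frac{4x^2}{\pi^2}.
\end{equation}

\section{On powers}\label{S2}

We recall three elementary facts about an integer $u\ge2$. If $\ell\mid u-1$, and $4\mid u-1$ in case $\ell=2$, then
\begin{equation}\label{lte}
(u^m-1)_\ell=(u-1)_\ell\, m_\ell .
\end{equation}
As $\Phi_j(u)=u^{\varphi(j)}\prod_{i\mid j}(1-u^{-i})^{\mu(j/i)}$ and $\prod_{i\ge1}(1-2^{-i})>1/4$, we have
\begin{equation}\label{size}
\tfrac14u^{\varphi(j)}\le\Phi_j(u)\le4u^{\varphi(j)}.
\end{equation}
If $\ell\mid j$, then $\Phi_j(u)$ divides $1+v+\cdots+v^{\ell-1}$ with $v=u^{j/\ell}$, so
\begin{equation}\label{gcd}
\gcd\bigl(\Phi_j(u),u^{j/\ell}-1\bigr)\ \text{divides}\ \ell.
\end{equation}

\begin{defn}
A monic polynomial over $\F_q$ is \emph{admissible} if it is squarefree and each of its roots $y$ is a $k$th power in $\F_q(y)$. An integer $N$ is \emph{rich} if every element of $\F_q$ is the trace of an admissible polynomial of degree $N$ with no root in $\F_q$.
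\end{defn}

If $\chi_X$ is admissible, then $\F_q[X]$ is a product of fields in each of which $X$ is a $k$th power. Hence $X$ is a $k$th power.

Let $m,m'>1$ be distinct. By multiplying two minimal polynomials, we see that $m+m'$ is rich under the following two conditions:

(R1) every element of $\F_q$ is the trace of an element of $\bbp_{k,q^m}$ of degree $m$;

(R2) the set $\bbp_{k,q^{m'}}$ contains an element of degree $m'$.

\begin{lemma}\label{traces}
Let $U$ be a subgroup of $\bbp_{k,q^m}\setminus\{0\}$ with at most $\nu$ elements of degree less than $m$. Suppose $|\sum_{x\in U}\psi(x)|\le\eta$ for each nontrivial additive character $\psi$ of $\F_{q^m}$. If $|U|>q(\eta+\nu)$, then (R1) holds.
\end{lemma}

\begin{proof}
By orthogonality of the additive characters of $\F_q$, each $t\in\F_q$ is the trace, from $\F_{q^m}$ to $\F_q$, of at least $|U|/q-\eta>\nu$ elements of $U$.
\end{proof}

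\begin{prop}\label{fewprimes}
If $k\ge2$ and $N\ge48\omega(k)+9$, then $N=m+m'$ with $20\le m<m'$ and
\[
d_j\le\tfrac43\,j\,q^{j/8}\qquad\text{for }j\in\{m,m'\}.
\]
Moreover, $N$ is rich.
\end{prop}

\begin{proof}
For each prime $\ell\ne p$ dividing $k$, let $o(\ell)$ be the order of $q$ modulo $\ell$. Let $\sigma(j)$ be the sum of $o(\ell)$ over those $\ell$ for which $o(\ell)\mid j$. By (\ref{lte}), we have $(q^j-1)_\ell\le q^{o(\ell)}j_\ell$ if $\ell$ is odd and $o(\ell)\mid j$. For $q$ odd we also have $(q^j-1)_2\le(q+1)j_2\le\frac43qj_2$. Therefore $d_j\le\frac43jq^{\sigma(j)}$.

For $x>0$, the number of integers in the open interval $(x,2x)$ is at most the least of them. So their reciprocals have sum at most $1$, and
\[
\sum_{N/3<j<2N/3}\frac{\sigma(j)}{j}
=\sum_{\ell}\ \sum_{N/(3o(\ell))<i<2N/(3o(\ell))}\frac1i\le\omega(k).
\]
There are at least $N/6-1\ge8\omega(k)$ disjoint pairs $\{m,N-m\}$ with $N/3<m<N/2$. For one of them, $\sigma(j)\le j/8$ holds for both members. As $N\ge57$, we have $m\ge20$. This proves the first assertion.

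For $j\in\{m,m'\}$ we apply Lemma \ref{traces} to $U=\bbp_{k,q^j}\setminus\{0\}$. The usual evaluation of the absolute value of a Gauss sum allows $\eta=q^{j/2}$, and we can take $\nu=2q^{j/2}$. As $j\ge20$, we have $q^{3j/8-1}\ge4j+1$, so
\[
q^j-1>4jq^{1+5j/8}\ge3q^{1+j/2}d_j.
\]
Thus $|U|>q(\eta+\nu)$. Hence (R1) holds for both $m$ and $m'$, and $N$ is rich.
\end{proof}

For the remaining results of this section we split $k$ according to the cyclotomic values.

\begin{lemma}\label{split}
There exist positive integers $k_j\mid\Phi_j(q)$, for $j\ge1$, such that $\prod_jk_j$ divides $k$ and $d_m=\prod_{j\mid m}k_j$ for all $m$.
\end{lemma}

\begin{proof}
Consider the prime powers $\ell^e>1$ modulo which $q$ has order $j$. Let $\Psi_j$ be the product with one factor $\ell$ for each of them, and let $k_j$ be the subproduct over those $\ell^e$ that divide $k$. Then $\prod_jk_j\mid k$, $d_m=\prod_{j\mid m}k_j$, and $q^m-1=\prod_{j\mid m}\Psi_j$. The last identity gives $\Psi_j=\Phi_j(q)$ by M\"obius inversion.
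\end{proof}

We need the following estimate of Bourgain and Chang \cite{BC06}.

\begin{theorem}\label{BC}
For each $\varepsilon>0$ there exist $C,\delta>0$ with the following property. Let $L$ be a finite field that is not a prime field, and let $U$ be a subgroup of $L^\times$ of index $e$. Suppose that
\[
\gcd\bigl(e,[L^\times:K^\times]\bigr)<|L|^{1-\varepsilon}/|K|
\]
for each proper subfield $K$. Then $|\sum_{x\in U}\psi(x)|\le C|U||L|^{-\delta}$ for each nontrivial additive character $\psi$ of $L$.
\end{theorem}

The greatest common divisor above equals $[L^\times:K^\times]/[U:U\cap K]$. So the hypothesis holds if $[U:U\cap K]\ge2|L|^\varepsilon$ for each maximal subfield $K$.

Define
\[
F(N):=\sum_{1\le m<N/2}\min\{\varphi(m),\varphi(N-m)\}.
\]

\begin{prop}\label{richF}
For each $\varepsilon>0$ there exists $N_0$ such that, for all $k$ and $q$, every $N\ge N_0$ with $\log_qk\le F(N)-\varepsilon N^2$ is rich.
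\end{prop}

\begin{proof}
Throughout the proof, $N$ is large in terms of $\varepsilon$ only. Put $w_j:=\log_qk_j\ge 0$, so that $\sum_jw_j\le\log_qk$. The sum $F(N)$ runs over fewer than $N/2$ disjoint pairs. Hence there are distinct $m,m'$ with $m+m'=N$ and
\[
w_m+w_{m'}\le\min\{\varphi(m),\varphi(m')\}-2\varepsilon N.
\]
In particular $m,m'\ge2\varepsilon N>1$. We label them so that $w_m\le w_{m'}$.

By Lemma \ref{split}, the integer $\Phi_j(q)/k_j$ divides $(q^j-1)/d_j$. So $\bbp_{k,q^j}\setminus\{0\}$ has a subgroup $U_j$ of order $\Phi_j(q)/k_j$. By (\ref{size}),
\[
|U_m|\ge\tfrac14q^{\varphi(m)/2+\varepsilon N},\qquad |U_{m'}|\ge\tfrac14q^{2\varepsilon N}.
\]
If $\ell\mid j$, then $|U_j\cap\F_{q^{j/\ell}}|\le\ell$ by (\ref{gcd}). So $U_j$ has at most $\sum_{\ell\mid j}\ell\le j$ elements of degree less than $j$. As $|U_{m'}|>N$, condition (R2) holds.

Let $K$ be a maximal subfield of $L:=\F_{q^m}$. The degree $[L:K]$ is a prime $\ell$. If $\ell\mid m$, then $|U_m\cap K|\le\ell\le N$. Otherwise $q=r^\ell$ for a prime power $r$, and $K=\F_{r^m}$. In this case $\Phi_m(q)=\Phi_m(r)\Phi_{m\ell}(r)$, so (\ref{size}) and (\ref{gcd}) give
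\[
|U_m\cap K|\le\gcd\bigl(\Phi_m(q),r^m-1\bigr)\le\ell\,\Phi_m(r)\le4q^{1+\varphi(m)/2}.
\]
In both cases
\[
[U_m:U_m\cap K]\ge\frac{q^{\varepsilon N-1}}{16N}\ge2|L|^{\varepsilon/2}.
\]
By Theorem \ref{BC}, the character sums over $U_m$ are bounded by $C|U_m|q^{-\delta m}$, where $C$ and $\delta$ depend only on $\varepsilon$. As $m\ge2\varepsilon N$, this is at most $|U_m|/(2q)$. Also $|U_m|>2qN$. Lemma \ref{traces} with $\nu=N$ now gives (R1).
\end{proof}

\begin{lemma}\label{F}
As $N\to\infty$, the following estimates hold:

(a) If $z\ge2$ is a fixed integer and $N$ is divisible by all primes $\ell\le z$, then $F(N)\ge\bigl(\frac{3}{4\pi^2}-\frac1z-o(1)\bigr)N^2$.

(b) If $N$ is even, then $F(N)\ge\bigl(\frac{9}{64\alpha}-o(1)\bigr)N^2$.
\end{lemma}

\begin{proof}
(a) Let $m<N/2$. The integers $m$ and $N-m$ have the same prime factors up to $z$, and $N-m>m$. Hence
\[
\varphi(N-m)\ge\varphi(m)-N\sum_{\ell\mid N-m,\ \ell>z}\frac1\ell .
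\]
Summed over $m$, the subtracted terms contribute at most $N^2\sum_{\ell>z}\ell^{-2}\le N^2/z$. We conclude by (\ref{phisum}).

(b) Let $V(x)$ be the number of positive integers $m$ with $\varphi(m)\le x$. It is known that $V(x)\sim\alpha x$; see \cite{Dre70} and \cite{Bat72}. Let $W(x)$ count the odd ones. Separating the power of $2$ in $m$ gives $V(x)=W(x)+\sum_{i\ge0}W(x/2^i)$. Thus $V(x)-V(x/2)=2W(x)-W(x/2)$, and
\[
W(x)=\sum_{i\ge0}2^{-i-1}\bigl(V(x/2^i)-V(x/2^{i+1})\bigr)\sim\frac{\alpha x}{3}.
\]
So the $i$th smallest value of $\varphi$, counted with multiplicity, is asymptotic to $3i/\alpha$ on the odd integers and to $3i/(2\alpha)$ on the even integers.

As $m$ and $N-m$ have the same parity, $F(N)$ is the sum of $\varphi$ over a set of $N/4+O(1)$ odd integers and $N/4+O(1)$ even integers. Therefore
\[
F(N)\ge(1-o(1))\Bigl(\frac3\alpha+\frac{3}{2\alpha}\Bigr)\frac{(N/4)^2}{2}=\Bigl(\frac{9}{64\alpha}-o(1)\Bigr)N^2.\qedhere
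\]
\end{proof}

\section{Prescribed characteristic polynomials}\label{S3}

Let $K$ be a field. A pair $(Z,v)\in M_m(K)\times K^m$ is \emph{cyclic} if the vectors $v,Zv,\ldots,Z^{m-1}v$ form a basis. A matrix $Z$ is cyclic if such a $v$ exists. A matrix is \emph{unit Hessenberg} if its entries are $1$ on the subdiagonal and $0$ below it; it then forms a cyclic pair with $e_1$. The first lemma is standard.

\begin{lemma}\label{row}
Let $(Z,v)$ be a cyclic pair of size $m$, and let $M=\begin{pmatrix}*&*\\v&Z\end{pmatrix}$ have an arbitrary first row. Then $(M,e_1)$ is cyclic. As the first row varies, $\chi_M$ runs through all monic polynomials of degree $m+1$.
\end{lemma}

\begin{proof}
After a change of basis of $K^m$, the matrix $M=(m_{ij})$ is unit Hessenberg. This gives the first assertion. Let $D_j$ be the characteristic polynomial of the submatrix with indices greater than $j$, where $D_{m+1}=1$. Expansion along the first row gives $\chi_M=xD_1-\sum_{j=1}^{m+1}m_{1j}D_j$. Each $D_j$ is monic of degree $m+1-j$ and does not depend on the first row, which gives the second assertion.
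\end{proof}

\begin{lemma}\label{twocyclic}
If $m\ge3$, every pair $(B,b)\in M_m(K)\times K^m$ is a sum of two cyclic pairs. If $b\ne0$, this also holds for $m=2$.
\end{lemma}

\begin{proof}
If $b\ne0$, choose a basis in which $b=e_1+e_m$. We can write $B=Y+Z$ with $Y$ and the transpose of $Z$ unit Hessenberg, as no position is constrained in both $Y$ and $Z$. Then $(Y,e_1)$ and $(Z,e_m)$ are cyclic.

Suppose $b=0$. If $B$ is scalar, take any cyclic pair $(Y,v)$; then $(B-Y,-v)$ is cyclic too. Otherwise choose a basis in which $B=\begin{pmatrix}*&*\\b_1&B_1\end{pmatrix}$ with $b_1\ne0$. The first case applies to $(B_1,b_1)$. By Lemma \ref{row}, we get $B=Y+Z$ with $(Y,e_1)$ and $(Z,-e_1)$ cyclic.
\end{proof}

For $K\ne\F_2$, the next proposition is contained in \cite[Lemma 2.6]{Bre25}. For finite $K$, including $\F_2$, it is proved in \cite[Theorem 2.8]{KM26} when $f$ and $g/(x-\lambda)$ are irreducible. We need reducible polynomials over $\F_2$, so we give a proof. It uses the same reduction as \cite{KM26}.

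\begin{prop}\label{prescribed}
Let $n\ge5$ and let $A\in M_n(K)$ be nonscalar. Let $f,g\in K[x]$ be monic of degree $n$ with $\Tr(f)+\Tr(g)=\Tr(A)$, and suppose $g$ has a root $\lambda\in K$. Then $A=X+Y$ with $\chi_X=f$ and $\chi_Y=g$.
\end{prop}

\begin{proof}
Choose a basis in which $Ae_1=e_2$, and write
\[
A=\begin{pmatrix}0&*\\e_1&A_1\end{pmatrix},\qquad A_1=\begin{pmatrix}*&*\\b&B\end{pmatrix}.
\]
By Lemma \ref{twocyclic}, the pair $(B,b)$ is a sum of two cyclic pairs. By Lemma \ref{row}, we get $A_1=Y_1+Z_1$ with $\chi_{Y_1}=g/(x-\lambda)$ and $(Z_1,e_1)$ cyclic. By the same lemma, there is a matrix $X=\begin{pmatrix}*&*\\e_1&Z_1\end{pmatrix}$ with $\chi_X=f$. Then $A-X=\begin{pmatrix}\lambda'&*\\0&Y_1\end{pmatrix}$, and comparing traces gives $\lambda'=\lambda$.
\end{proof}

\begin{prop}\label{richP}
Suppose $N\ge4$ is rich and $n>N$.

(a) If $n\le N+2$, then $P$ contains every nonscalar matrix.

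(b) The set $P$ contains every $A\in M_{n,q}$ with $\supp(A)>4(n-N-1)$.
\end{prop}

\begin{proof}
(a) Let $h:=x-1$ if $n=N+1$, and $h:=x(x-1)$ if $n=N+2$. Given a nonscalar $A$, choose admissible $f,g$ of degree $N$, with no root in $\F_q$, such that $\Tr(hf)+\Tr(hg)=\Tr(A)$. The polynomials $hf$ and $hg$ are admissible, and Proposition \ref{prescribed} gives $A\in P$. Note that both summands are invertible if $n=N+1$.

(b) Let $s:=n-N-1$. We construct $v_1,\ldots,v_{s+1}$ such that the $2s+2$ vectors $v_i,Av_i$ are linearly independent. Suppose $i\le s$ of the $v$'s have been chosen, and let $W$ be the span of these and their images. Let $W'$ be a complement of $W$. If the map $W'\to\F_q^n/W\cong W'$ induced by $A$ were a scalar $a$, then $\rank(A-aI_n)\le2\dim W\le4s$, contrary to the hypothesis. So some nonzero $v_{i+1}\in W'$ is not an eigenvector of this map, and the construction continues.

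Extend the vectors $v_i,Av_i$ to a basis that starts with $v_1,\ldots,v_s$. In this basis $A=\begin{pmatrix}0_s&A_{12}\\A_{21}&A_{22}\end{pmatrix}$. The block $A_{22}$ has size $N+1$, and it is nonscalar as it sends $v_{s+1}$ to $Av_{s+1}$. By (a), $A_{22}=X+Y$ with $X$ and $Y$ invertible $k$th powers. Then
\[
A=\begin{pmatrix}0_s&A_{12}\\0&X\end{pmatrix}+\begin{pmatrix}0_s&0\\A_{21}&Y\end{pmatrix}.
\]
The summands are similar to $\Diag(0_s,X)$ and $\Diag(0_s,Y)$, so they are $k$th powers.
\end{proof}

For Theorem \ref{exact} we use the following variant of \cite[Corollary 4.2 and Example 4.3]{KVZ24}.

\begin{lemma}\label{stagger}
Let $n\ge2$ and let $A\in M_n(K)$ be cyclic. Let $B$ and $C=\Diag(\gamma,C')$ be matrices in $M_n(K)$ such that $\gamma\in K$ is not an eigenvalue of $C'$. If $B+C$ is unit Hessenberg and has trace $\Tr(A)$, then $A$ is the sum of a conjugate of $B$ and a conjugate of $C$.
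\end{lemma}

\begin{proof}
By Lemma \ref{row}, we can change the first row of $B+C$ so that its characteristic polynomial becomes $\chi_A$. The trace condition shows that the $(1,1)$ entry is unchanged. The new matrix is cyclic, hence similar to $A$. It equals $B+\begin{pmatrix}\gamma&*\\0&C'\end{pmatrix}$, and the second summand is similar to $C$.
\end{proof}

\section{Obstructions}\label{S4}

\begin{lemma}\label{order}
Let $\ell$ be a prime dividing $q^j-1$, where $4\mid q^j-1$ if $\ell=2$. If $n!\,(q^j-1)_\ell$ divides $k$, then each nonzero eigenvalue of a $k$th power in $M_{n,q}$ has order prime to $\ell$.
\end{lemma}

\begin{proof}
Such an eigenvalue is $y^k$ with $y\in\F_{q^m}^\times$ and $m\le n$. The order of $y$ divides $q^{jm}-1$. By (\ref{lte}), we have $(q^{jm}-1)_\ell=(q^j-1)_\ell\,m_\ell$, which divides $k$.
\end{proof}

\begin{prop}\label{kill}
Let $J\subset\{1,\ldots,n\}$ contain $2$ and be closed under taking divisors. Let
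\[
k:=q^n\,n!\prod_{j\in J}\Phi_j(q).
\]
Then $\log_qk=\sum_{j\in J}\varphi(j)+O(n\log n)$, with an absolute implied constant. If $aI_n+R\in P$ and $a\in\F_q\setminus\{0,1,2\}$, then the interval $[n-2\rank(R),\,n]$ contains a sum of positive integers outside $J$. Here the sum may be empty or have repeated terms.
\end{prop}

\begin{proof}
The estimate follows from (\ref{size}). Let $aI_n+R=X+Y$, where $X$ and $Y$ are $k$th powers. They are semisimple, as $q^n\mid k$.

For $j\in J$, the integer $n!\,(q^j-1)$ divides $k$. We apply Lemma \ref{order} to the odd primes dividing $q^j-1$, and to $\ell=2$ with $j=2$ if $q$ is odd. It follows that the nonzero eigenvalues of $X$ and $Y$ have orders prime to $q^j-1$ for all $j\in J$. Hence every eigenvalue whose degree lies in $J$ is $0$ or $1$.

Suppose $v\ne0$, $Rv=0$, and $Xv=xv$ with $x\in\{0,1\}$. Then $a-x\in\F_q$ is an eigenvalue of $Y$, so $a\in\{0,1,2\}$, a contradiction. Thus $\ker X$ and $\ker(X-I_n)$ have dimension at most $\rank(R)$. As $X$ is semisimple, the other irreducible factors of $\chi_X$ have total degree at least $n-2\rank(R)$. Each has degree outside $J$.
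\end{proof}

The obstruction for scalars is a twisted form of the known fact that the Hermitian curve over $\F_{s^2}$ has no new points over $\F_{s^4}$. A related computation appears in the proof of \cite[Lemma 3.3]{LYC26}.

\begin{lemma}\label{hermitian}
Let $s$ be a prime power and let $a\in\F_{s^2}^\times$ satisfy $a^2\in\F_s$. Let $x\in\F_{s^4}$. If $x^{s^2+1}$ and $(a-x)^{s^2+1}$ both lie in $\F_s$, then $x\in\F_{s^2}$.
\end{lemma}

\begin{proof}
Put $t:=x+x^{s^2}$ and $u:=x^{s^2+1}$. As $(a-x)^{s^2+1}=a^2-at+u$, we have $at\in\F_s$. So $ax$ is a root of the quadratic polynomial $T^2-atT+a^2u\in\F_s[T]$. Thus $ax\in\F_{s^2}$, and so $x\in\F_{s^2}$.
\end{proof}

\section{Proofs of the main theorems}\label{S5}

\begin{proof}[Proof of Theorem \ref{exact}]
Clearly (a) implies (b). For $q\le3$, we have $P_{k,2,q}=M_{2,q}$ if and only if $6\nmid k$, by \cite[Theorems 6.1 and 7.2]{KVZ24}. So (b) implies (c). Assume (c). By the rational canonical form, it suffices to decompose a cyclic matrix $A$ of size $n\ge2$. Let $t:=\Tr(A)$.

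\smallskip
\emph{Case 1: $q\ge4$.} Put $T:=\bbp_{k,q}$. As $T+T=\F_q$, we have $|T|\ge3$. We first show that each $u\in\F_q$ can be written as
\begin{equation}\label{four}
u=x_1+x_2+x_3+x_4,\qquad x_i\in T,\quad x_1\ne x_2,\quad x_3\ne x_4.
\end{equation}
If $|T|=3$, then $T=\{0,1,-1\}$. Each element of $T$ is a sum of two distinct elements of $T$, and (\ref{four}) follows.

Let $|T|\ge4$. For a two-element subset $\{\beta,\beta'\}$ of $T$, write $u-\beta-\beta'=y+y'$ with $y,y'\in T$. If three of $\beta,\beta',y,y'$ coincide, then the subset has the form $\{y,u-3y\}$. At most $|T|<\binom{|T|}{2}$ subsets have this form. For any other subset, the four elements can be arranged as in (\ref{four}).

Let $E(x,y):=\begin{pmatrix}x&0\\1&y\end{pmatrix}$, which is diagonalizable if $x\ne y$. We choose $B$ and $C$ of size $n$ with $\Tr(B+C)=t$ as follows.

If $n=2$, take $B=E(x_1,x_2)$ and $C=\Diag(x_3,x_4)$, using (\ref{four}).

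If $n\ge4$, fix $\gamma\in T\setminus\{0,1\}$ and take
\begin{align*}
B&=\Diag\bigl(E(x_1,x_2),E(x_3,x_4),E(0,1),E(0,1),\ldots\bigr),\\
C&=\Diag\bigl(\gamma,E(0,1),E(0,1),\ldots\bigr).
\end{align*}
One of the two ends with a $1\times1$ zero block, according to the parity of $n$. The trace is adjusted by (\ref{four}).

If $n=3$, take $B=\Diag(E(x_1,x_2),x_3)$ and $C=\Diag(\gamma,E(0,1))$. We need $\gamma\in T\setminus\{0,1\}$ and $x_i\in T$ with $x_1\ne x_2$ and $x_1+x_2+x_3=t-1-\gamma$. If $|T|=3$, they exist by the observation made above. If $|T|\ge4$, choose $\gamma\ne t-1$, write $t-1-\gamma=x_2+x_3$ with $x_2\ne0$, and put $x_1=0$.

In each case $B$ and $C$ are diagonalizable with eigenvalues in $T$, and they satisfy the hypotheses of Lemma \ref{stagger}. Hence $A\in P^{ss}$.

\smallskip
\emph{Case 2: $q\le3$.} We have $P=M_{n,q}$ if $q=3$ and $6\nmid k$, by \cite[Proposition 7.1]{KVZ24}, and if $q=2$ and $k$ is odd, by \cite[Theorem 5.1]{KVZ24}. The case $n=2$ was recalled above. So we can assume that $q=2$, $3\nmid k$, and $n\ge3$.

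Let $\Omega$ and $G$ be unit Hessenberg matrices with characteristic polynomials $x^2+x+1$ and $(x-\epsilon)(x^2+x+1)$, where $\epsilon\in\F_2$. Take
\[
B=\Diag(G,\Omega,\Omega,\ldots),\qquad C=\Diag(1,0,\Omega,\Omega,\ldots),
\]
where again one of the two ends with a $1\times1$ zero block. Then $B+C$ is unit Hessenberg, and we choose $\epsilon$ so that its trace is $t$. As $3\nmid k$, every element of $\F_4$ is a $k$th power, so all the blocks are $k$th powers. Lemma \ref{stagger} gives $A\in P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{omega}]
We can assume $k\ge2$. By Proposition \ref{fewprimes}, the integer $n-1$ is rich. So $P$ contains all nonscalar matrices, by Proposition \ref{richP} (a).

If $q\le3$, each scalar matrix is a sum of two elements of $\{0_n,I_n\}$. Let $q\ge4$, and write $n=m+m'$ as in Proposition \ref{fewprimes}. For $j\ge20$ we have $\frac43j\le4^{j/8}$. Hence $d_j\le q^{j/4}$ for $j\in\{m,m'\}$. By the Weil bound (see \cite{Sma77} or \cite[Theorem 2.8]{KVZ24}), the inequality $q^j>(d_j-1)^4$ implies that every element of $\F_{q^j}$ is a sum of two $k$th powers. As the $\F_q$-algebra $\F_{q^m}\times\F_{q^{m'}}$ embeds in $M_{n,q}$, all scalar matrices lie in $P$.
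\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) Choose an integer $z\ge2$ and $\varepsilon>0$ with
\[
\frac1c+\frac1z+2\varepsilon<\frac{3}{4\pi^2}.
\]
Let $M$ be the product of the primes up to $z$, and let $N$ be the largest multiple of $M$ less than $n$. By Lemma \ref{F} (a), there exists $n_0=n_0(c)$ such that for $n\ge n_0$ we have
\[
\log_qk\le n^2/c\le F(N)-\varepsilon N^2.
\]
After enlarging $n_0$, Proposition \ref{richF} shows that $N$ is rich. Put $\rho:=\max\{n_0,4M\}$. If $\supp(A)\ge\rho$, then $n\ge n_0$ and $\supp(A)>4(n-N-1)$. So $A\in P$ by Proposition \ref{richP} (b).

(b) Choose $0<\delta<1/4$ with $\frac{3}{4\pi^2}+2\delta<\frac1c$. Let $J$ consist of the positive integers $j$ with $j\le n/2$ or $(1-2\delta)n\le j\le n$, and let $k$ be as in Proposition \ref{kill}. By (\ref{phisum}),
\[
\log_qk\le\Bigl(\frac{3}{4\pi^2}+2\delta+o(1)\Bigr)n^2,
\]
uniformly in $q$. So $k^c\le q^{n^2}$ for large $n$. A sum of positive integers outside $J$ that does not exceed $n$ has at most one term, and is therefore less than $(1-2\delta)n$. The assertion follows from Proposition \ref{kill}.
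\end{proof}

\begin{proof}[Proof of Theorem \ref{nonscalar}]
Let $c>64\alpha/9$, and let $N$ be the even element of $\{n-1,n-2\}$. Suppose $q^{n^2}\ge k^c$ and $n$ is large in terms of $c$. Then $N$ is rich, by Lemma \ref{F} (b) and Proposition \ref{richF}. By Proposition \ref{richP} (a), all nonscalar matrices lie in $P$. Thus $c_0\le64\alpha/9$.

For the strict lower bound, choose disjoint finite sets $S_0,S_1,S_2$ of primes $\ell\ge5$ such that $\prod_{\ell\in S_i}(1-1/\ell)\le1/12$ for each $i$. Let $z$ be the largest of these primes, and let $M$ be the product of all primes up to $z$. Let $n\equiv3\pmod M$ be large. Let $G$ be the set of integers $m$ with $0.4n<m<0.45n$ such that
\[
m\equiv3-i\pmod\ell\quad\text{for }\ell\in S_i,\ i\in\{0,1,2\},
\]
and $m\equiv1\pmod\ell$ for the other primes $\ell\le z$. Then $|G|\sim n/(20M)$.

For $m\in G$, all primes of $S_i$ divide $n-m-i$, so $\varphi(n-m-i)\le n/20$. On the other hand, no prime up to $z$ divides $m$, and a prime $\ell>z$ divides at most $|G|/\ell+1$ elements of $G$. Hence
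\[
\sum_{m\in G}\varphi(m)\ge0.4n\sum_{m\in G}\Bigl(1-\sum_{\ell\mid m}\frac1\ell\Bigr)
\ge0.4n\Bigl(1-\frac1z-o(1)\Bigr)|G|\ge\frac{n|G|}{5}.
\]

Let $J$ consist of the positive integers up to $n/2$ that are not in $G$, together with all $n-m-i$ for $m\in G\cup\{0\}$ and $i\in\{0,1,2\}$. A proper divisor of an element of $J$ is either at most $n/3$ or of the form $(n-i)/2$. So $J$ is closed under taking divisors. The estimates above give
\[
\sum_{j\in J}\varphi(j)\le\Bigl(\frac{3}{4\pi^2}-\frac{1}{400M}+o(1)\Bigr)n^2.
\]

The positive integers outside $J$ exceed $0.4n$. So a sum of them that lies in $\{n-2,n-1,n\}\subset J$ has exactly two terms. The smaller term is at most $n/2$ and so lies in $G$. The larger then lies in $J$, a contradiction. For $q\ge4$, Proposition \ref{kill} therefore gives a $k$ for which $aI_n+R\notin P$ whenever $a\notin\{0,1,2\}$ and $\rank(R)=1$. Letting $n\to\infty$, we get
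\[
\frac1{c_0}\le\frac{3}{4\pi^2}-\frac{1}{400M}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
We have $a^2\in\F_r$ and $a\notin\F_r$. Suppose $aI_n=X+Y$, where $X$ and $Y$ are $k$th powers. If $x$ is an eigenvalue of $X$, then $y:=a-x$ is an eigenvalue of $Y$, of the same degree.

(a) In both cases $x$ and $y$ are $k$th powers in $\F_{r^4}$. For $w\in\F_{r^4}$ we have $w^{(r+1)(r^2+1)}\in\F_r$. So $x^{r^2+1}$ and $y^{r^2+1}$ are squares of elements of $\F_r$. Lemma \ref{hermitian} gives $x,y\in\F_{r^2}$. Then $x^2=x^{r^2+1}$ is the square of an element of $\F_r$, so $x\in\F_r$. Likewise $y\in\F_r$. This contradicts $a\notin\F_r$.

(b) Let $J$ consist of $n$ and the positive integers up to $n/3$, and put
\[
k:=n!\,(q-1)(r^n+1)\prod_{j\le n/3}\Phi_{2j}(r).
\]
By (\ref{phisum}) and (\ref{size}), we have $\log_qk=\bigl(\frac{2}{9\pi^2}+o(1)\bigr)n^2$, uniformly in $r$. So $k^c\le q^{n^2}$ for large $n$.

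Let $j\in J$. As $r^j+1$ is a product of distinct factors $\Phi_i(r)$ with $i$ even and $i\le2j$, the integer $n!\,(r^j+1)$ divides $k$. For odd $\ell\mid r^j+1$ we have $(q^j-1)_\ell=(r^j+1)_\ell$. Moreover $4\mid q-1$ and $n!\,(q-1)\mid k$. By Lemma \ref{order}, the nonzero eigenvalues of $X$ and $Y$ have orders prime to $r^j+1$.

Let $e$ be the degree of an eigenvalue $x$ of $X$. If $e\in J$ is odd, then $x,y\in\F_{r^{2e}}$, and the condition on their orders forces $x,y\in\F_{r^e}$. Thus $a\in\F_{r^e}\cap\F_{r^2}=\F_r$, a contradiction.

Suppose $e=2j$ with $j\in J$, and put $s:=r^j$. Then $x,y\in\F_{s^4}^\times$. The elements $x^{s^2+1}$ and $y^{s^2+1}$ of $\F_{s^2}$ have orders prime to $s+1$, so they lie in $\F_s$. Lemma \ref{hermitian} gives $x\in\F_{s^2}=\F_{q^j}$, which contradicts $e=2j$.

So each irreducible factor of $\chi_X$ has degree different from $n$, and this degree is either odd and greater than $n/3$, or even and greater than $2n/3$. Hence there are exactly two factors, counted with multiplicity. As $n$ is odd, one of their degrees is even and the other is odd. Their sum then exceeds $n$, a contradiction.
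\end{proof}

\section{Open Problems}\label{S6}

\noindent{\bf Problem 1.} Find the optimal exponent in Larsen's conjecture for scalar matrices. By Theorem \ref{scalar} (b) it is at least $9\pi^2/2$. An exact answer seems to require information on the curves $x^k+y^k=a$ outside the range of the Weil bound.

\smallskip\noindent
{\bf Problem 2.} Compute the constant $c_0$ of Theorem \ref{nonscalar}, and decide whether the exponent $14$ suffices for nonscalar matrices of every size $n\ge2$.

\smallskip\noindent
{\bf Problem 3.} Decide whether the bound of Theorem \ref{omega} can be replaced by one that grows more slowly than $\omega(k)$.

\begin{thebibliography}{GLOST18}

\bibitem[Bat72]{Bat72} Bateman, P. T.: The distribution of values of the Euler function, {\it Acta Arith.} {\bf 21} (1972), 329--345.

\bibitem[BC06]{BC06} Bourgain, J.; Chang, M.-C.: A Gauss sum estimate in arbitrary finite fields, {\it C. R. Math. Acad. Sci. Paris} {\bf 342} (2006), no. 9, 643--646.

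\bibitem[Bre25]{Bre25} Breaz, S.: On the Waring problem for matrices over finite fields, arXiv:2505.11805.

\bibitem[Dre70]{Dre70} Dressler, R. E.: A density which counts multiplicity, {\it Pacific J. Math.} {\bf 34} (1970), 371--378.

\bibitem[GLOST18]{GLOST18} Guralnick, R. M.; Liebeck, M. W.; O'Brien, E. A.; Shalev, A.; Tiep, P. H.: Surjective word maps and Burnside's $p^aq^b$ theorem, {\it Invent. Math.} {\bf 213} (2018), 589--695.

\bibitem[Kis22]{Kis22} Kishore, K.: Matrix Waring problem, {\it Linear Algebra Appl.} {\bf 646} (2022), 84--94.

\bibitem[KM26]{KM26} Kishore, K.; Mallick, S. K.: Matrix Waring problem III, arXiv:2610.17698.

\bibitem[KS25]{KS25} Kishore, K.; Singh, A.: Matrix Waring problem II, {\it Israel J. Math.} {\bf 267} (2025), 301--320.

\bibitem[KVZ24]{KVZ24} Kishore, K.; Vasiu, A.; Zhan, S.: Waring problem for matrices over finite fields, {\it J. Pure Appl. Algebra} {\bf 228} (2024), 107656.

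\bibitem[LTT22]{LTT22} Larsen, M.; Taylor, J.; Tiep, P. H.: Character bounds for regular semisimple elements and asymptotic results on Thompson's conjecture, arXiv:2204.09262.

\bibitem[LYC26]{LYC26} Luo, G.; Yang, Y.; Cao, X.: Matrices as sums of two $k$-th powers of invertible matrices over finite fields, arXiv:2612.00639.

\bibitem[Sma77]{Sma77} Small, C.: Sums of powers in large finite fields, {\it Proc. Amer. Math. Soc.} {\bf 65} (1977), 35--36.

\end{thebibliography}
\end{document}
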